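# Proof nets and higher coherence: the free ∗-autonomous and free closed ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the free ∗-autonomous ∞-category on any ∞-category. Its mapping spaces are built from explicit finite cell complexes whose vertices are proof nets and whose edges are Trimble rewirings. Two contrasting coherence theorems follow. The free closed symmetric monoidal ∞-category on an ordinary category is an ordinary category, so all higher coherences for tensor, unit and internal hom are automatic. On the other hand, every finite complex is a homotopy retract of a mapping space in the initial ∗-autonomous ∞-category. In particular, ∗-autonomous coherence, which is decidable for morphisms, is undecidable for 2-cells.

## 1. Introduction

The coherence problem asks which diagrams of canonical maps commute. Solving it amounts to describing a free category. In a higher category, commutativity is a choice of homotopy, so one must describe the whole *space* of canonical maps between two expressions. This paper does so for closed and for ∗-autonomous structure, including the units.

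### Previous results

Kelly and Mac Lane [KM] proved coherence for symmetric monoidal closed categories under a restriction on the unit. Trimble [Tr] treated the unit by attaching it to the rest of a proof and identifying proofs that differ by *rewiring* one attachment. Free ∗-autonomous categories were described in this way in [BCST] and [LS]. Hughes [Hu] gave the presentation we start from: a morphism is a function on leaves modulo rewiring, and composition follows paths. Equality of canonical maps is therefore decidable.

Heijltjes and Houston [HH] proved that this problem is PSPACE-complete. In the closed case, Acclavio, Heijltjes and Hughes [AHH] recently constructed canonical representatives of the rewiring classes. For conservativity of ∗-autonomous over closed structure, see [Sh].

All these results concern sets of morphisms. Higher coherence theorems are known for other structures, including cartesian closed bicategories [FS], certain ∞-type theories [Ue], and symmetric monoidal ∞-categories with duals, through the one-dimensional cobordism hypothesis [Ha]. To my knowledge, none was known for monoidal closed or ∗-autonomous structure, even for 2-cells.

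### New results

We modify Hughes's construction in two ways. The attachment of a unit becomes a *probability distribution* on leaves, and we take no quotient. Composition becomes composition of Markov chains. For a small ∞-category $\mathbb A$, this defines an ∞-category $\mathsf N(\mathbb A)$ in §3. If $\mathbb A$ is a set, each mapping space is a finite complex of products of simplices, and its 1-skeleton is the rewiring graph.

**Theorem A.** $\mathsf N(\mathbb A)$ is the free ∗-autonomous ∞-category on $\mathbb A$. That is, it is ∗-autonomous, and for every ∗-autonomous ∞-category $\mathcal C$, restriction is an equivalence
$$\operatorname{Map}_{*\text{-aut}}(\mathsf N(\mathbb A),\mathcal C)\simeq \operatorname{Map}(\mathbb A,\mathcal C).$$

Taking $\pi_0$ of the mapping spaces recovers the free category of [Hu], up to equivalence.

**Theorem B.** The free closed symmetric monoidal ∞-category on $\mathbb A$ is the full subcategory of $\mathsf N(\mathbb A)$ on the formulas built using $1,\otimes,\multimap$. Its mapping spaces are finite disjoint unions of finite products of mapping spaces of $\mathbb A$, up to equivalence. In particular, if $\mathbb A$ is an ordinary category, it is equivalent to the ordinary free symmetric monoidal closed category on $\mathbb A$.

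Thus a diagram of canonical maps that commutes in all ordinary closed symmetric monoidal categories commutes coherently in all closed symmetric monoidal ∞-categories. The space of canonical coherence data is contractible.

**Theorem C.** Every nonempty finite CW complex is a homotopy retract of a mapping space in the initial ∗-autonomous ∞-category $\mathsf N(\varnothing)$. In particular, there is no $n$ for which all its mapping spaces are $n$-truncated.

By Theorem A, a rewiring determines a canonical invertible 2-cell in every ∗-autonomous $(2,1)$-category. Here a $(2,1)$-category is an ∞-category with 1-truncated mapping spaces.

**Corollary D.** There are a formula without variables and a proof net $f$ on it for which the following problem is undecidable: given a sequence of rewirings from $f$ to $f$, does it induce the identity 2-cell in every ∗-autonomous $(2,1)$-category?

### Method

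We build a free object by the small object argument and show that its spaces of proofs satisfy the same recursion as the spaces of nets. This recursion is analogous to the Whitman condition in Joyal's free bicompletions [Jo]. Its proof adapts Lafont's device of following principal ports [Laf]. The proof of Theorem B turns the normalisation of intuitionistic jumps [HH, AHH] into a discrete Morse matching. The proof of Theorem C counts with unit formulas, as in [HH], and encodes a complex by scheduling constraints, in the spirit of [Zi].

## 2. Conventions

We regard a symmetric monoidal ∞-category as an ∞-operad $\mathcal C$, with spaces of operations $\mathcal C(X_1,\dots,X_k;Y)$. An operation $\vec X\to Z$ is *universal* if composition with it gives equivalences $\mathcal C(Z,\vec W;Y)\simeq\mathcal C(\vec X,\vec W;Y)$ for all $\vec W,Y$. We use two standard facts.

**(F1)** Symmetric monoidal ∞-categories are the ∞-operads in which the empty list and every pair of objects admit universal operations. Symmetric monoidal functors are the operad maps preserving these operations [Lu, §2.1].

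**(F2)** Simplicial coloured operads present ∞-operads [CM, CHH], and their filtered colimits are homotopy colimits. Suppose the symmetric groups act freely on the operations of $O$. Let $O'$ be obtained by freely extending a map $L\to O(\vec A;B)$ over an inclusion $L\subseteq K$ of simplicial sets. This pushout is a homotopy pushout, by relative left properness [HRY]. Hence the fibre of
$$\operatorname{Map}(O',\mathcal C)\to\operatorname{Map}(O,\mathcal C)$$
over $\varphi$ is the space of extensions to $K$ of $L\to\mathcal C(\varphi\vec A;\varphi B)$. Mapping spaces and their fibres are always derived.

Fix an object $D$ of $\mathcal C$. An operation $e:(X,X')\to D$ is a *perfect pairing* if it induces equivalences
$$\mathcal C(\vec W;X')\simeq\mathcal C(X,\vec W;D),\qquad \mathcal C(\vec W;X)\simeq\mathcal C(\vec W,X';D)$$
for all $\vec W$. A *∗-autonomous ∞-category* is a symmetric monoidal ∞-category with an object $D$ such that every $X$ admits a perfect pairing. Equivalently, it is closed and $D$ is dualising. For fixed $X$, the pairs $(X',e)$ then form a contractible space, by representability.

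A *∗-autonomous functor* is a symmetric monoidal functor, together with an equivalence $\varphi D\simeq D'$, that preserves perfect pairings. Functors of closed symmetric monoidal ∞-categories are required to be symmetric monoidal and to preserve internal homs.

We present $\mathbb A$ by a simplicial category with Kan mapping spaces that is built from its set of objects by attaching simplices along their boundaries. Every small ∞-category has such a presentation.

## 3. Spaces of proof nets

### 3.1 Definition

*Formulas* are built by $\otimes$ and ⅋ from the units $1,\bot$ and the literals $a,\bar a$, for objects $a$ of $\mathbb A$. Negation $A\mapsto\bar A$ exchanges $a$ with $\bar a$, $1$ with $\bot$, and $\otimes$ with ⅋. It has no fixed point. A *sequent* $\Gamma$ is a finite family of formulas, viewed as a forest of parse trees. Leaves $a$ and $1$ are *positive*, and leaves $\bar a$ and $\bot$ are *negative*.

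A *matching* $m$ is a bijection from the negative literal leaves to the positive literal leaves. It need not respect letters. Let $f$ be a function from all negative leaves to positive leaves that extends $m$. Its graph is the forest $\Gamma$ with an extra edge from each negative leaf $n$ to $f(n)$. When $n$ is a $\bot$, this edge is called a *jump*.

A *switching* deletes one of the two argument edges of each ⅋. We call $f$ a *linking*, or proof net, if every switching is a tree [DR, Hu]. Trees are nonempty.

A *cell* $F$ assigns a nonempty set $F(n)$ of positive leaves to each negative leaf, in such a way that every selection $f(n)\in F(n)$ is a linking extending $m$. Put
$$\operatorname{Net}(\Gamma;m)=\bigcup_F\ \prod_n\Delta^{F(n)},$$
where $\Delta^{F(n)}$ is the simplex of probability distributions on $F(n)$. A point is a stochastic matrix $k(n,x)$ whose support is a cell. The vertices are the linkings. The edges are the *rewirings*, which change one jump.

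Writing $a_n$ for the letter at a literal leaf $n$, define the Kan complex
$$N(\Gamma)=\coprod_m\ \operatorname{Sing}\operatorname{Net}(\Gamma;m)\times\prod_{n\text{ negative literal}}\mathbb A(a_n,a_{m(n)}).$$

**Example.** The rewiring graph of $\bot\otimes\bot,1,1,1,\bot\otimes\bot$ consists of two 12-cycles [HH]. Its space of nets is therefore $S^1\sqcup S^1$.

### 3.2 Composition

A *calculus* $P$ is a simplicial cyclic operad coloured by formulas; compare [DH]. It consists of simplicial sets $P(\Gamma)$, functorial in reindexing, identities in $P(A,\bar A)$, and cut maps
$$P(\Gamma,A)\times P(\bar A,\Delta)\to P(\Gamma,\Delta)$$
that are equivariant, commutative, associative and unital. Its underlying operad is $P^\circ(\Gamma;A)=P(\bar\Gamma,A)$.

To define cut on $N$, identify each leaf of $A$ with the corresponding leaf of $\bar A$. The two matrices then define a Markov chain. The composite matrix gives the probability that this chain, started at a negative leaf of $\Gamma,\Delta$, ends at a given positive leaf of $\Gamma,\Delta$. Along paths of literals, compose the labels in $\mathbb A$. The identity links corresponding leaves of $A$ and $\bar A$.

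**Lemma 3.1.** These operations make $N$ a calculus.

*Proof.* Join the roots of $A$ and $\bar A$ by a cut edge. For every selection from the supports, every switching is a tree. This property is preserved when a cut between a tensor and a par is replaced by two cuts between their arguments. That is the standard multiplicative cut-elimination step [Cu, Hu]. So we may assume that each cut edge joins a positive leaf $p$ to a negative leaf $n$.

Let $F$ be the current support. We have $p\notin F(n)$, since otherwise there would be a cycle. Delete $p$ and $n$, and replace $k$ by the stochastic matrix
$$k'(l,x)=k(l,x)+k(l,p)\,k(n,x).$$

Take a selection $f'$ from the support of $k'$, and fix a switching. Let $U$ be the set of $l$ with $f'(l)\notin F(l)$. For $l\in U$ we have $p\in F(l)$ and $f'(l)\in F(n)$. Form an old selection by sending $U$ to $p$, keeping the other values of $f'$, and choosing any target for $n$ in $F(n)$.

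Deleting the edge from $n$ to its target leaves two trees, which do not depend on that target. Thus all of $F(n)$ lies in the tree not containing $n$. Deleting $n$ and $p$ from the other tree leaves one subtree for each $l\in U$. The selection $f'$ attaches each of these by one edge to the tree containing $F(n)$. The result is a tree.

We can therefore eliminate all cuts. No loop appears at any stage, so the Markov chain has no cycle, and the result is the finite sum over its paths. This sum is polynomial in the entries, hence continuous. Associativity holds because both bracketings sum over the same paths. The other axioms are immediate. ∎

Define $\mathsf N(\mathbb A)=N^\circ$.

### 3.3 A recursion for spaces of proofs

A *model* is a calculus $P$ equipped with maps $\mathbb A(a,b)\to P(\bar a,b)$ respecting composition and identities, and with vertices
$$t_{A,B}\in P(\bar A,\bar B,A\otimes B),\qquad u\in P(1).$$
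In $N$, we take $t_{A,B}$ to be the identity on leaves and $u$ to be the empty linking. Cutting with $t$ and $u$ gives the *inversion maps*
$$P(\Gamma,A\,⅋\,B)\to P(\Gamma,A,B),\qquad P(\Gamma,\bot)\to P(\Gamma).$$

Let $I$ be a set of members of $\Gamma$ of the form $A_i\otimes B_i$. Let $\Gamma^I$ be the sequent obtained by replacing each of them by $A_i,B_i$. An *$I$-splitting* is a partition of $\Gamma^I$ into blocks that form a tree when, for each $i\in I$, we join the block of $A_i$ to the block of $B_i$. Put
$$P_I(\Gamma)=\coprod_{I\text{-splittings}}\ \prod_{\text{blocks }\Delta}P(\Delta).$$
Cutting with the vertices $t$ gives compatible maps $P_I(\Gamma)\to P_J(\Gamma)\to P(\Gamma)$ for $J\subseteq I$.

Call $\Gamma$ *reduced* if none of its members is $\bot$ or has outermost connective ⅋. Consider two properties of a model.

**(Inv)** All inversion maps are weak equivalences.

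**(Split)** If $\Gamma$ is reduced and contains a tensor, then
$$\operatorname*{hocolim}_{I\ne\varnothing}P_I(\Gamma)\to P(\Gamma)$$
is a weak equivalence. The maps $\mathbb A(a,b)\to P(\bar a,b)$ and $\{u\}\to P(1)$ are weak equivalences. For every other reduced $\Gamma$, the space $P(\Gamma)$ is empty.

**Lemma 3.2.** A map between models satisfying (Inv) and (Split) is a weak equivalence on every sequent.

*Proof.* Induct on the number of symbols in $\Gamma$. Use (Inv) if $\Gamma$ is not reduced, and (Split) if it is. All sequents that occur in these reductions are smaller than $\Gamma$. ∎

**Proposition 3.3.** $N$ satisfies (Inv) and (Split).

*Proof.* A root ⅋ is a pendant vertex in every switching, so the first inversion map is an isomorphism. A root $\bot$ is also pendant, and it may jump to any positive leaf. So the second inversion map is a projection with contractible fibre.

A sequent of literals and $1$'s has a connected graph only if it is $(\bar a,b)$ or $(1)$. This gives the cases of (Split) without tensors.

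Now let $\Gamma$ be reduced and contain a tensor, and fix $m$. The graph of a cell $F$ is the union of the graphs of its selections. For each tensor member $i$ of $\Gamma$, let $Z_i$ be the subcomplex of cells whose graph is disconnected by deleting the root of $i$.

The $Z_i$ cover $\operatorname{Net}(\Gamma;m)$. To see this, we use sequentialisation with generalised axioms [DR; Cu, §1]. It concerns a forest of formulas with a partition of its leaves, each class being joined to a new axiom vertex. If every switching is a tree, then the structure is obtained from its axioms by the tensor and par rules.

Given $F$, replace each negative leaf $n$ by the par of new leaves $(n,x)$, for $x\in F(n)$. For each positive leaf $x$, form the class consisting of $x$ and all leaves $(n,x)$. Up to contraction and pendant trees, the switchings of this structure are switchings of selections of $F$. So the structure is sequentialisable. It has no root par and is not an axiom, so its last rule is a tensor rule. Hence $F$ lies in some $Z_i$.

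If $F\in\bigcap_{i\in I}Z_i$, deleting the roots in $I$ leaves $|I|+1$ components arranged in a tree. These determine a unique $I$-splitting and a cell on each block. Conversely, such data give a cell of the intersection. Thus, after including matchings and labels, $N_I(\Gamma)$ is the singular complex of this intersection. A CW complex covered by finitely many subcomplexes is the homotopy colimit of their intersections. ∎

## 4. A free presentation of the nets

### 4.1 Generators and trees

To attach a *generator* $g$ of arity $\Gamma$ to a calculus $P$ means to freely extend a map $L_g\to P(\Gamma)$ over an inclusion $L_g\subseteq K_g$. A calculus is *cellular* if it is built from the calculus of identities by a well-ordered sequence of such attachments.

In each simplicial degree, a cellular calculus is free on the simplices of the $K_g$ outside $L_g$. It therefore has the following description by trees.

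A *tree* $T$ has vertices labelled by generators. A vertex has one port for each formula in its arity. Edges join ports with dual formulas, and the remaining ports are the *legs*. We allow a bare edge, which represents an identity. If the legs are identified with $\Gamma$, composition gives a map
$$K_T=\prod_v K_v\to P(\Gamma).$$
Call a simplex of $K_T$ *interior* if no coordinate lies in $L_v$. Every simplex of $P(\Gamma)$ comes from a unique interior simplex of a unique tree.

These trees have no nontrivial automorphisms, even if legs may be permuted. Indeed, an automorphism fixes the centre of the tree. It cannot reverse an edge, since $A\ne\bar A$. If it fixes a vertex, it fixes all ports of that vertex and hence the whole tree. In particular, the symmetric groups act freely on a cellular calculus.

The *weight* of a tree is the multiset of the ordinals at which the generators on its vertices were attached. Finite multisets of ordinals are well-ordered by the multiset order, in which replacing an element by finitely many smaller ones is a decrease. Non-interior simplices of $K_T$ map to trees of smaller weight.

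### 4.2 The construction

Let $P_0$ be the initial model. It is cellular. Its generators are those of $\mathbb A$, followed by the $t_{A,B}$ and $u$.

Put $\Pi^n=\partial\Delta^n\times\Delta^1\cup\Delta^n\times\{1\}$. A *lifting problem* for a map $\iota:X\to Y$ consists of maps $x:\partial\Delta^n\to X$ and $y:\Pi^n\to Y$ with $y=\iota x$ on $\partial\Delta^n\times\{0\}$. A *solution* consists of extensions
$$\mu:\Delta^n\to X,\qquad \beta:\Delta^n\times\Delta^1\to Y,\qquad\text{with }\beta|_{\Delta^n\times\{0\}}=\iota\mu.$$
If every problem has a solution, then $X\times_Y Y^{\Delta^1}\to Y$ is a trivial fibration, so $\iota$ is a weak equivalence. Conversely, for a weak equivalence of Kan complexes, every problem has a contractible space of solutions.

Starting with $P_0$, attach a pair of generators $\mu,\beta$ solving each lifting problem for each inversion map. Repeat this countably many times, and call the union $P$. Then $P$ is cellular and satisfies (Inv). By Proposition 3.3, the map $P_0\to N$ extends to $P\to N$.

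**Proposition 4.1.** $P$ satisfies (Split). Consequently $P\to N$ is a weak equivalence on every sequent.

*Proof.* Let $\Gamma$ be reduced. The map $P_I(\Gamma)\to P(\Gamma)$ is injective. Its image consists of the trees in which every leg in $I$ is the $A\otimes B$ port of a vertex $t_{A,B}$; deleting these vertices gives the inverse. Hence $P_I=\bigcap_{i\in I}P_{\{i\}}$, and the homotopy colimit in (Split) is equivalent to the union $Z=\bigcup_iP_{\{i\}}(\Gamma)$.

If $\Gamma$ has no tensor, let $Z$ instead be $\mathbb A(a,b)$, $\{u\}$ or $\varnothing$, as prescribed by (Split). In all cases we show that $Z\subseteq P(\Gamma)$ is anodyne.

Give each vertex $t$, $u$ or $\mu$ a *principal port*. For $t_{A,B}$ it is $A\otimes B$. For $u$ it is $1$. For $\mu$ it is the par or $\bot$ on which the inversion map acts. An *active pair* is a pair of vertices joined by their principal ports. By the types of these ports, it consists of a $\mu$ and the matching $t$ or $u$. It is therefore exactly the face $\Delta^n\times\{0\}$ of the corresponding $\beta$. Distinct active pairs are disjoint.

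Call a tree *plain* if it has no $\beta$-vertex. Every tree $T$ has a plain expansion $\widehat T$, obtained by replacing each $\beta$ by its active pair. The tree $T$ belongs to $Z$ if and only if $\widehat T$ does.

*Every plain tree outside $Z$ has an active pair.* A tree with no vertex $t$, $u$ or $\mu$ is a bare edge or a chain of generators of $\mathbb A$. Since $\Gamma$ is reduced, such a tree lies in $Z$. Otherwise, start at a vertex $t$, $u$ or $\mu$, and repeatedly leave by the principal port. Principal ports have non-literal types, so we never enter a generator of $\mathbb A$. The tree is finite, so we reach either an active pair or a leg. A principal port of $\mu$ cannot be a leg, since $\Gamma$ is reduced. If a principal port of $t$ or $u$ is a leg, the tree lies in $Z$. This proves the claim.

Fix a plain tree $S$ outside $Z$. The trees with expansion $S$ correspond to the subsets of its active pairs. They assemble into one map
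$$B_S=\prod_{v\text{ in no active pair}}K_v\ \times\prod_{\text{active pairs}}(\Delta^n\times\Delta^1)\longrightarrow P(\Gamma).$$
Let $B'_S$ be the subcomplex where some coordinate lies in $L_v$ or in $\Pi^n$, respectively. The simplices outside $B'_S$ map bijectively onto the simplices whose tree expands to $S$. The simplices of $B'_S$ map to trees whose expansions have smaller weight than $S$, because a lifting problem involves only generators attached before its solution.

So $P(\Gamma)$ is obtained from $Z$ by pushouts along the inclusions $B'_S\subseteq B_S$, taken in order of weight. Each inclusion is a pushout-product of monomorphisms. By the claim, at least one factor is the anodyne map $\Pi^n\subseteq\Delta^n\times\Delta^1$. Hence each inclusion is anodyne.

The last assertion follows from Lemma 3.2. ∎

## 5. Proof of Theorem A

It remains to turn this presentation by cyclic operads into a universal property among ∞-categories.

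For a calculus $Q$, let $Q^\flat$ be the operad $Q^\circ$ with one extra colour $o$ and
$$Q^\flat(\Gamma;o)=Q(\bar\Gamma).$$
The only operation with $o$ as an input is its identity. The identities of $Q$ give operations $e_A:(A,\bar A)\to o$, one for each dual pair.

Fix a ∗-autonomous $(\mathcal C,D)$. Let $M(Q)$ be the space of operad maps $\varphi:Q^\flat\to\mathcal C$, with an identification $\varphi o\simeq D$, such that every $\varphi(e_A)$ is a perfect pairing.

**Lemma 5.1.** Let $Q$ be cellular, and let $Q'$ be obtained by attaching a generator $g$ along $L\to Q(\Gamma)$, where $L\subseteq K$. The fibre of $M(Q')\to M(Q)$ over $\varphi$ is the space of extensions to $K$ of $L\to\mathcal C(\varphi\bar\Gamma;D)$.

*Proof.* Write $\Gamma=(A_1,\dots,A_k)$. Form an operad $R$ by attaching the following to $Q^\flat$:

* a $K$-family $g_0$ of operations $\bar\Gamma\to o$, along the given map from $L$;
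* for each $i$, a $K$-family $g_i$ of operations $(\bar A_j)_{j\ne i}\to A_i$, along the same map from $L$;
* for each $i$, a homotopy $h_i$ relative to $L$ from $e_{A_i}\circ g_i$ to $g_0$.

Composition with $\varphi(e_{A_i})$ is an equivalence. So once the image of $g_0$ is chosen, the choices for each pair $(g_i,h_i)$ form a contractible space. By (F2), it suffices to prove that the map $R\to Q'^\flat$, which sends all the $g_i$ to $g$ and the $h_i$ to constant homotopies, is a weak equivalence.

It is an isomorphism on operations whose output is a formula. Indeed, choosing an output leg of a tree determines an output port at every vertex. So in each degree, both sides are free on generators with a chosen port.

Now consider the output $o$. For a tree $T$ of $Q'$, form a bipartite tree $\tau(T)$. Its vertices are the $g$-vertices of $T$ and the pieces left by deleting them, including bare edges. It has one edge for each port of a $g$-vertex, directed from the adjacent piece to that vertex.

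An operation of $R$ with output $o$ has a unique outermost factor. This is a maximal operation of $Q^\flat$, or a new simplex of $g_0$, or a new simplex of some $h_i$. Rooted trees are attached to its inputs. The three cases correspond to a piece, a $g$-vertex and an edge of $\tau(T)$. Thus the simplices of $R$ over an interior simplex of $K_T$ correspond to the simplices of $\tau(T)$ of the same degree. Composing with the indicated outermost factor defines a simplicial map from $K_T\times\tau(T)$.

Let $\partial K_T$ be the non-interior part of $K_T$. The space $Q'^\flat(\Delta;o)$ is built, in order of weight, by attaching $K_T$ along $\partial K_T$. The space $R(\Delta;o)$ is built in the same order by attaching $K_T\times\tau(T)$ along $\partial K_T\times\tau(T)$. The comparison map is the projection. Each $\tau(T)$ is contractible, so the gluing lemma and transfinite induction finish the proof. ∎

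For a model $Q$, let $M^\otimes(Q)\subseteq M(Q)$ consist of the components on which $t_{A,B}:(A,B)\to A\otimes B$ and $u:()\to1$ become universal operations.

**Step 1: $M^\otimes(P_0)\simeq\operatorname{Map}(\mathbb A,\mathcal C)$.** If $Q$ is the calculus of identities, $Q^\flat$ is free on the $e_A$. So a point of $M(Q)$ amounts to an object $\varphi A$ for each formula of the form $a$, $1$ or $A_1\otimes A_2$.

By Lemma 5.1 and the equivalence $\mathcal C(\varphi a,\varphi\bar b;D)\simeq\mathcal C(\varphi a;\varphi b)$, attaching the generators of $\mathbb A$ extends the objects $\varphi a$ to a functor $\mathbb A\to\mathcal C$. In the same way, attaching $t_{A,B}$ chooses an operation $(\varphi A,\varphi B)\to\varphi(A\otimes B)$. The choices of an object together with a universal such operation form a contractible space. The same holds for $u$. Induction on the size of formulas proves the claim.

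**Step 2: $M^\otimes(P)\simeq M^\otimes(P_0)$.** By Lemma 5.1, extending $\varphi$ over a pair $\mu,\beta$ means solving a lifting problem for one of the maps
$$\mathcal C(\vec W,\varphi(A\otimes B);D)\to\mathcal C(\vec W,\varphi A,\varphi B;D),\qquad \mathcal C(\vec W,\varphi1;D)\to\mathcal C(\vec W;D).$$
These are equivalences by universality, so the solutions form a contractible space. At limit stages, use the fact that $(-)^\flat$ preserves filtered colimits.

**Step 3: $M^\otimes(P)$ is the space of ∗-autonomous functors $P^\circ\to\mathcal C$.** By (Inv), the operations $t$ and $u$ are universal in $P^\circ$. So $P^\circ$ is symmetric monoidal by (F1).

Let $\kappa:\bot\to o$ be the operation of $P^\flat$ given by $u\in P(1)$. Composition with $\kappa$ is the inversion equivalence $P^\circ(\Gamma;\bot)\simeq P^\flat(\Gamma;o)$. Under this equivalence the $e_A$ are perfect pairings with values in $\bot$. Thus $P^\circ$ is ∗-autonomous.

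The same equivalence shows that $P^\flat$ is weakly equivalent to the operad obtained from $P^\circ$ by freely adjoining $o$ and $\kappa$. So a map $P^\flat\to\mathcal C$ with $o\mapsto D$ is a map $\varphi:P^\circ\to\mathcal C$ together with a morphism $\varphi\kappa:\varphi\bot\to D$. At a point of $M^\otimes(P)$ this morphism is an equivalence, because $\kappa=e_1\circ u$, with $\varphi e_1$ perfect and $\varphi u$ universal. The conditions defining $M^\otimes(P)$ therefore say exactly that $(\varphi,\varphi\kappa)$ is a ∗-autonomous functor.

Since $P^\circ\simeq N^\circ$ by Proposition 4.1, the three steps prove Theorem A. ∎

## 6. Proof of Theorem B

*Output* formulas are built from the literals $a$ and the unit $1$ by $A\otimes B$ and $A\multimap B=\bar A\,⅋\,B$. Their negations are *input* formulas. A sequent is *intuitionistic* if it consists of one output formula and any number of input formulas.

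### 6.1 The universal property

First, $N(\Delta)$ is empty if $\Delta$ consists only of inputs. This follows by induction from Proposition 3.3. Inversion preserves the property of having only inputs. Splitting one input tensor creates one output and two blocks, so one block has only inputs. Finally, a sequent of negative literals has no linking.

If $\Gamma$ is intuitionistic, an $I$-splitting has $|I|+1$ blocks and $|I|+1$ outputs. So either all its blocks are intuitionistic, or some block has only inputs.

Now repeat §4 using only input and output formulas, and only lifting problems between intuitionistic sequents. Call the result $P^{\rm cl}$. Every generator has exactly one output port, so the same holds for the legs of every tree. Thus $P^{\rm cl}$ is simply an operad, coloured by output formulas and built by attaching generators.

The proof of Proposition 4.1 applies unchanged. By the preceding two paragraphs, the induction of Lemma 3.2 stays within intuitionistic sequents. Hence $P^{\rm cl}$ is weakly equivalent to the full suboperad of $\mathsf N(\mathbb A)$ on output formulas.

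The generators $t$ are now the pairings $(A,B)\to A\otimes B$ and the evaluations $(A,A\multimap B)\to B$. Property (Inv) says that these, together with $u$, exhibit tensor products, internal homs and a unit.

Let $\mathcal C$ be closed symmetric monoidal. The closed functors $P^{\rm cl}\to\mathcal C$ are the operad maps that preserve these universal properties. Apply (F2) directly to the generators. Given a functor $\mathbb A\to\mathcal C$, each compound object with its structural operation is a contractible choice, and so is each pair $\mu,\beta$. This proves the first assertion of Theorem B.

The other assertions follow from the formula for $N$ and the next proposition, applied to $C=A\multimap B$.

### 6.2 Contractibility

**Proposition 6.1.** If $C$ is an output formula, every component of $\operatorname{Net}(C;m)$ is contractible.

*Proof.* Direct the parse tree of $C$ as follows, where $A$ and $B$ denote output formulas.

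* An output $A\otimes B$ points to $A$ and to $B$.
* An output $\lambda=\bar A\,⅋\,B$ points to $B$. We delete its edge to $\bar A$, and write $v(\lambda)=\bar A$.
* Both arguments of an input $\bar A\,⅋\,\bar B$ point to it.
* For an input $A\otimes\bar B$, the edges are $\bar B\to A\otimes\bar B\to A$.

Given nonempty sets $F(n)$, add an edge $x\to n$ for each $x\in F(n)$. Call the resulting directed graph $E(F)$. Lamarche's criterion says that a function $f$ extending $m$ is a linking exactly when $E(f)$ satisfies:

> **(L)** The graph is acyclic, and for every output par $\lambda$, every path from the root to $v(\lambda)$ passes through $\lambda$.

Without units, both (L) and the switching criterion characterise the linkings that come from sequent proofs [DR, Lam, MO]. The case with units reduces to this one. For each jump from a $\bot$ to $x$, replace the $\bot$ by a fresh literal $\bar q$, replace $x$ by $x\otimes q$, and link $\bar q$ to $q$. Then replace each $1$ by a fresh linked pair $\bar q\,⅋\,q$. Neither criterion is affected.

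A simple path or cycle enters each leaf at most once. Hence $F$ is a cell if and only if $E(F)$ satisfies (L).

*Enlarging the complex.* Allow a $\bot$-leaf to jump to any output vertex, and let $W$ be the complex of all such $F$ satisfying (L). For each output vertex $x$, choose a positive leaf $x^\uparrow$ reached from it through output vertices.

If $x\in F(n)$, adding $x^\uparrow$ to $F(n)$ preserves (L). Indeed, an output vertex has at most one incoming edge. So a cycle, or a path from the root, that uses $x^\uparrow\to n$ comes through $x$, and can be shortened using $x\to n$. Moving probability linearly from each $x$ to $x^\uparrow$ therefore deformation retracts $W$ onto $\operatorname{Net}(C;m)$.

*A preferred target.* For a cell $F$ of $W$, let $R(F)$ be the reachability relation of $E(F)$, and put
$$V(F)=\{(w,\lambda):\text{some path from }w\text{ to }v(\lambda)\text{ avoids }\lambda\}.$$
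Both increase with $F$. Every vertex is reachable from the root, since the graph is acyclic and every other vertex has an incoming edge.

Let $n$ be a $\bot$-leaf. If $(n,\lambda)\in V(F)$, then (L) forces every path from the root to $n$ through $\lambda$. These vertices $\lambda$, together with the root, are therefore totally ordered by reachability. Let $x_F(n)$ be the last of them. It depends only on $R(F)$ and $V(F)$.

*Claim.* Put $x=x_F(n)$ and suppose $F(n)\ne\{x\}$. Let $F^+$ and $F^-$ be obtained by adding $x$ to $F(n)$ and by removing it. Both are cells, with the same $R$ and $V$ as $F$.

Choose $y\in F(n)\setminus\{x\}$. A path from the root ending with $y\to n$ passes through $x$. This gives a path $p$ from $x$ to $n$ in $E(F^-)$. Replacing the edge $x\to n$ by $p$ shows that $E(F^+)$ is acyclic and that $R(F^+)=R(F^-)$.

Next, consider a path to $v(\lambda)$ in $E(F^+)$ that avoids $\lambda$ and uses $x\to n$. Its final segment shows that $(n,\lambda)\in V(F)$. Hence $\lambda$ reaches $x$, and $\lambda\ne x$. By acyclicity, $p$ avoids $\lambda$. We may thus replace $x\to n$ by $p$ and still avoid $\lambda$. So $V(F^+)=V(F^-)$. In particular $V(F^+)$ contains no pair $(\text{root},\lambda)$, which is the remaining condition in (L). This proves the claim.

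*The Morse matching.* Order the $\bot$-leaves. Let $j(F)$ be the first leaf $n$ with $F(n)\ne\{x_F(n)\}$, or $\infty$ if there is none. If $j(F)=n$ is finite, match $F^-$ with $F^+$.

The triple $(R,V,j)$ is constant on matched pairs. Passing to a face either strictly decreases $(R,V)$, or preserves $(R,V)$ and does not decrease $j$. So this triple defines an order-preserving map from the face poset to a lexicographically ordered poset. On each fibre with $j$ finite, the matching toggles one fixed element, and hence is acyclic.

By the patchwork theorem, the union of these matchings is acyclic. By Forman's theorem, $W$ is then homotopy equivalent to a CW complex with one cell for each unmatched cell; see [Ko, Ch. 11] for both results. The unmatched cells have $j=\infty$, so they are vertices. Hence $W$ is homotopy discrete. ∎

## 7. Proof of Theorem C

In this section there are no literals, so we omit $m$. We have $\operatorname{Net}(\Gamma)\simeq\operatorname{Map}(1,⅋\,\Gamma)$ in $\mathsf N(\varnothing)$, where $⅋\,\Gamma$ is the par of the members of $\Gamma$.

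### 7.1 A cubical model of a finite complex

Let $G$ be a finite loopless directed multigraph whose edges are partitioned into pairs $\{d,d'\}$. Take a cube with one coordinate for each pair, and label the ends of that coordinate by $d$ and $d'$. The faces of the cube correspond to the sets $O$ of edges that meet every pair. Let $Q(G)$ be the subcomplex of faces $O$ containing no directed cycle.

**Lemma 7.1.** Every nonempty finite CW complex is homotopy equivalent to some $Q(G)$.

*Proof.* Using barycentric subdivision, replace the complex by a flag simplicial complex $K$ with vertex set $\mathbb Z/r$, where $r\ge2$. Let $G$ have vertices $\alpha_v,\beta_v,\gamma_v$ and the following pairs of edges, with parallel edges kept distinct:

* $\{\alpha_v\to\beta_v,\ \gamma_v\to\gamma_{v+1}\}$ for each vertex $v$;
* $\{\beta_v\to\alpha_v,\ \beta_w\to\alpha_w\}$ for each pair of distinct nonadjacent vertices $v,w$.

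Describe a face $O$ by a triple $(R,S,W)$. Here $S$ is the set of $v$ with $(\alpha_v\to\beta_v)\in O$, and $R\subseteq S$ is the set of $v$ with $(\gamma_v\to\gamma_{v+1})\notin O$. The set $W$ consists of the edges of $O$ from pairs of the second kind.

The face is acyclic exactly when $R\ne\varnothing$ and $W$ has no edge $\beta_v\to\alpha_v$ with $v\in S$. In that case $S$ contains no nonadjacent pair, so $S$ and $R$ are simplices of $K$.

The map $O\mapsto R$ is order-reversing. For a simplex $\sigma$, the poset of faces with $R\supseteq\sigma$ is contracted by the order-preserving zigzag
$$(R,S,W)\le(\sigma,S,W)\ge(\sigma,\sigma,W)\le(\sigma,\sigma,W_\sigma),$$
where $W_\sigma$ consists of all edges $\beta_v\to\alpha_v$ with $v\notin\sigma$. Quillen's fibre lemma [Qu] gives $Q(G)\simeq K$. ∎

We now construct a sequent $\Gamma$ such that $Q(G)$ is a homotopy retract of $\operatorname{Net}(\Gamma)$.

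### 7.2 The sequent

A *socket* with parameters $(n,s)$ is a tensor of $n$ *rows*, each the par of $s$ copies of $1$. Its leaves are *holes*. The dual formula is a *plug*: a par of $n$ *combs*, each the tensor of $s$ copies of $\bot$. A *wire* is a formula $\bot\otimes\bot$. It *joins* the targets of its two jumps.

Take socket types $X_d,Y_d$ for each edge $d$ of $G$, and $Y_z$ for each vertex $z$. Number all these types $1,\dots,q$, and give type $i$ the parameters
$$s_i=2\cdot3^{i-1},\qquad n_i=1+2\sum_{j>i}n_js_j.$$
For a socket $X$, put $c(X)=n(s-1)$. The sequent $\Gamma$ consists of:

* the formula $H=1\otimes\bigotimes_zY_z$, whose first leaf we call $h$;
* for each vertex $z$, the formula $Z_z=B_z\otimes\bigotimes_{d\text{ entering }z}\bar X_d$, where $B_z$ is the par of $\bar Y_z$ and all $\bar Y_d$ with $d$ leaving $z$;
* for each edge $d$, the formula $A_d=Y_d\otimes X_d$;
* for each pair $\{d,d'\}$, the formula $T_{dd'}=X_d\otimes X_{d'}$ and $c(X_d)+c(X_{d'})+1$ wires.

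Empty tensor factors are omitted. Each type has exactly one plug and at most two sockets. Every positive leaf other than $h$ is a hole.

**Lemma 7.2.** In every linking on $\Gamma$, every plug has a jump into a socket of its own type.

*Proof.* Suppose the plug of type $i$ has none. The $s_i$ leaves of one of its combs have distinct targets, and no two targets lie in different rows of one socket. Otherwise some switching would have a cycle. So at most $2\sum_{j<i}s_j=s_i-2$ of these targets lie in sockets of smaller type.

Each comb therefore connects two distinct members of the set $U$ consisting of $h$ and the holes of types $j>i$. There are $n_i\ge|U|$ combs, so these connections contain a cycle. It uses no par edge, so it lies in every switching. This is a contradiction. ∎

### 7.3 From nets to the cube

For a cell $F$, let $O(F)$ be the set of edges $d$ such that some leaf of $\bar X_d$ has an $F$-target in the socket $X_d$ of $A_d$.

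**Lemma 7.3.** $O(F)$ is a face of $Q(G)$.

*Proof.* Suppose $O(F)$ misses a pair $\{d,d'\}$, and choose a selection of $F$. By Lemma 7.2, both $\bar X_d$ and $\bar X_{d'}$ jump into their sockets in $T_{dd'}$. Let $z,z'$ be the heads of $d,d'$. We obtain a path from $Z_z$ through $T_{dd'}$ to $Z_{z'}$. If $z=z'$, it closes to a cycle. Otherwise, close it through $H$, using the jumps from $\bar Y_z$ to $Y_z$ and from $\bar Y_{z'}$ to $Y_{z'}$ supplied by Lemma 7.2.

Suppose instead that $O(F)$ contains a simple directed cycle. Choose one selection containing a witnessing jump for every edge of this cycle. This is possible because the jumps start in different plugs. Each edge $d:z\to z'$ gives a path from $Z_z$ through $\bar Y_d,Y_d,X_d,\bar X_d$ to $Z_{z'}$. These paths form a cycle.

In both cases, the cycle crosses each plug, socket and $B_z$ that it meets along a single path between the root and a leaf. It never uses both argument edges of a par. So it lies in a switching, which is a contradiction. ∎

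The assignment $F\mapsto O(F)$ preserves order. Through barycentric subdivision, it defines a continuous map
$$\rho:\operatorname{Net}(\Gamma)\to Q(G)$$
that carries each cell $F$ into the face $O(F)$.

### 7.4 From the cube to nets

A plug is *inserted* in a socket of its type if its leaves jump to the corresponding holes. A socket $X$ is *capped* if, in each row, the first hole is joined to every other hole by a wire. This takes $c(X)$ wires.

**Lemma 7.4.** Consider the sequent consisting of $\bar X$, two copies of $X$, and $c(X)+1$ wires. Insert the plug in the first socket, cap the second, and join the sockets by the remaining wire, called the *bridge*. This is a linking. A sequence of rewirings takes it to a linking of the same form with the roles of the sockets exchanged.

*Proof.* Call the holes $a_{kj}$ and $b_{kj}$, where $k$ indexes rows. Consider any configuration in which, for each $k$, comb $k$ is inserted in row $k$ of one socket and row $k$ of the other socket is capped. Without the bridge, every switching consists of two trees, one containing each socket. So the configuration is a linking for every position of the bridge between the sockets.

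We may also *slide* a jump from $x$ to $y$ whenever they are connected by a path that uses neither a par edge nor the jump itself. This preserves the tree property of every switching.

Treat the rows in turn. For row $k$, first move the bridge to join $a_{k1}$ and $b_{k1}$. Then proceed as follows.

1. For $j\ge2$, take the wire joining $b_{k1}$ and $b_{kj}$. Slide its first end along the bridge and the comb to $a_{kj}$.
2. Every $a_{kj}$ is now joined to $b_{kj}$. Slide each jump of the comb from $a_{kj}$ to $b_{kj}$.
3. For $j\ge2$, slide the wire end at $b_{kj}$ along the comb and the bridge to $a_{k1}$.

This exchanges the roles of the two rows. ∎

For each pair $\{d,d'\}$ we define a path of *states*. A state assigns targets to the leaves of $\bar X_d$, of $\bar X_{d'}$, and of the wires of the pair. Write $T=T_{dd'}$. Below, "the socket of $A_d$" means its factor $X_d$.

In the first state, $\bar X_d$ is inserted in the socket of $A_d$, and $\bar X_{d'}$ is inserted in $T$. The other two sockets of these types are capped. The bridge joins the socket of $A_{d'}$ to $h$. Now change one jump at a time, as follows.

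1. Move the bridge end at $h$ to the socket $X_{d'}$ of $T$.
2. Use Lemma 7.4 to move $\bar X_{d'}$ into $A_{d'}$. Both sockets of $T$ are now capped.
3. Move the bridge end in $A_{d'}$ to the socket of $A_d$. Then move its other end to the socket $X_d$ of $T$.
4. Use Lemma 7.4 to move $\bar X_d$ into $T$.
5. Move the bridge end in $T$ to $h$.

Say that a state *uses* $d$ unless it is the last state, and *uses* $d'$ unless it is the first.

**Lemma 7.5.** Choose a state for every pair, and insert each plug $\bar Y$ in its unique socket. If the set $E$ of used edges is acyclic, the result is a linking $f$, and $O(f)\subseteq E$.

*Proof.* If $d$ is not used, then $\bar X_d$ is inserted in the formula $T$ of its pair. This gives $O(f)\subseteq E$.

Fix a switching. For one pair, consider the subgraph formed by $T$, the sockets of $A_d$ and $A_{d'}$, the two plugs, the wires of the pair, and $h$. By the five steps and Lemma 7.4, it is a disjoint union of three trees. They contain the root of $\bar X_d$, the root of $\bar X_{d'}$, and $h$, respectively. The root of the socket of $A_d$ lies in the tree of $\bar X_d$ if $d$ is used, and in the tree of $h$ otherwise. The same holds for $d'$. Each inserted plug $\bar Y$ also forms a tree with its socket.

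After pruning pendant trees and contracting subtrees, the switching therefore becomes a graph on the vertices $H$, $Z_z$ and $A_d$, with the following edges:

* one edge from each $Z_z$, leading either to $H$ or to some $A_d$ with $d$ leaving $z$, as determined by the switching of $B_z$;
* one edge from each $A_d$, leading to $Z_{\operatorname{head}(d)}$ if $d\in E$, and to $H$ otherwise.

Every vertex except $H$ has exactly one outgoing edge. A directed cycle would give a directed cycle in $E$. So the graph is a tree. ∎

Parametrise the path of each pair $\{d,d'\}$ by the corresponding coordinate of the cube, running from the end $d$ to the end $d'$. Take the product of these paths.

A face $O$ of $Q(G)$ maps into a union of products of vertices and edges of the paths. Each corner of such a product is a tuple of states using only edges of $O$. By Lemma 7.5, each such product is a cell $F$ with $O(F)\subseteq O$. We obtain a map
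$$s:Q(G)\to\operatorname{Net}(\Gamma)$$
such that $\rho s$ carries every face into itself. The straight-line homotopy gives $\rho s\simeq\mathrm{id}$. Together with Lemma 7.1, this proves the first assertion of Theorem C. Applying it to spheres gives the second. ∎

### 7.5 Proof of Corollary D

By the Novikov–Boone theorem, there is a finite connected complex $K$ whose fundamental group has unsolvable word problem. Theorem C gives an injection $\pi_1K\to\pi_1(\operatorname{Net}(\Gamma),f)$ for some $\Gamma$ and some linking $f$. Represent the images of finitely many generators by closed sequences of rewirings. Concatenation then reduces the word problem to deciding whether such a sequence is null-homotopic.

A null-homotopic sequence induces the identity 2-cell in every ∗-autonomous $(2,1)$-category. Conversely, replace each mapping space of $\mathsf N(\varnothing)$ by its fundamental groupoid. This operation preserves products and equivalences, so it gives a ∗-autonomous $(2,1)$-category. In this category, only the null-homotopic sequences induce the identity. The problem is therefore undecidable for the formula $⅋\,\Gamma$ and the net $f$. ∎
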